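\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amssymb}
\usepackage[margin=3cm]{geometry}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand{\E}{\mathbb E}
\newcommand{\Prob}{\mathbb P}
\newcommand{\Z}{\mathbb Z}
\newcommand{\eps}{\varepsilon}
\newcommand{\G}{\mathcal G}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cC}{\mathcal C}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cR}{\mathcal R}
\newcommand{\one}{\mathbf 1}
\newcommand{\bv}{\mathbf v}
\newcommand{\Bin}{\mathrm{Bin}}

\begin{document}

\title{The multiset chromatic number of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove that the vertices of almost every graph can be coloured red and blue so that any two adjacent vertices differ in their number of red neighbours or in their number of blue neighbours. More generally, the multiset chromatic number of $\G(n,p)$ forms a staircase. It equals $2$ from polylogarithmic average degree up to $p=1-1/\pi-\eps$, it is at most $3$ for every constant $p<1$, and it passes from $q$ to $q+1$ when $1-p$ has order $n^{2/q-1}$. This answers three questions of Ahadi and Alipour.
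\end{abstract}

\maketitle

\section{Introduction}

Let $G=(V,E)$ be a graph, and let $x:V\to[q]=\{1,\dots,q\}$ be a colouring in which adjacent vertices may receive the same colour. The \textbf{signature} $\sigma_x(v)\in\Z^q$ of a vertex $v$ lists the number of neighbours of $v$ of each colour. Following Chartrand, Okamoto, Salehi and Zhang~\cite{COSZ}, we call $x$ a \textbf{multiset colouring} if $\sigma_x(u)\ne\sigma_x(v)$ for every edge $uv$. The least $q$ for which such a colouring exists is the \textbf{multiset chromatic number} $\chi_m(G)$.

If a vertex records only which colours occur among its neighbours, one obtains the \textbf{set chromatic number} $\chi_s(G)$ of~\cite{CORZ}. We have
\[
\chi_m(G)\le\chi_s(G)\le\chi(G),
\]
with equality throughout for complete graphs. If the colours are positive integers of our choice and a vertex records their sum over its neighbours, one obtains the \textbf{sigma chromatic number} of~\cite{COZ}. This is $\chi_m(G)$ again: equal signatures give equal sums, and the sum determines the signature when colour $i$ has value $|V|^i$.

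\bigskip

We study the \textbf{binomial random graph} $\G(n,p)$ on $V=[n]$, whose edges are present independently with probability $p=p(n)$. An event holds \textbf{asymptotically almost surely} (\textbf{a.a.s.}) if its probability is $1-o(1)$ as $n\to\infty$. Logarithms are natural, $n$ is always assumed to be large, and we write
\[
d=np(1-p).
\]

Dudek, Mitsche and Pra\l{}at~\cite{DMP} proved that, for constant $p$, a.a.s.\ $\chi_s(\G(n,p))$ is asymptotic to $r(p)\log_2 n$, where $r$ is an explicit zigzag function. Counting the neighbours of each colour reduces the number of colours to a constant. Dehghan, Sadeghi and Ahadi~\cite{DSA} showed that a.a.s.\ $\chi_m(\G(n,p))\le5$ for constant $p\in(0,1)$. Ahadi and Alipour~\cite{AA} recently lowered this to $4$, and to $3$ when $0.185<p<0.509$, using hyperplane covers of the cube. For $1-p=n^{\beta-1}$ with $\beta\in(0,1)$ they proved that a.a.s.\ $2/\beta\le\chi_m\le\lfloor2/\beta\rfloor+5$. They asked three questions. Is $\chi_m(\G(n,1/2))=2$? Are three colours enough for every constant $p$? Are two colours enough for every constant $p$?

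Our main result shows that the answers are yes, yes and no.

\begin{theorem}\label{thm:main}
Suppose that $d\ge\log^{14}n$, and let $G\in\G(n,p)$. Each of the following holds a.a.s.
\begin{enumerate}
\item[(i)] If $p\le1-1/\pi-\eps$ for some fixed $\eps>0$, then
\[
\chi_m(G)=2.
\]
\item[(ii)] If $p\le1-n^{-1/3}$, then $\chi_m(G)\le3$. If in addition $p\ge p_0$, where $p_0<1$ is an absolute constant, then $\chi_m(G)=3$.
\item[(iii)] For every fixed $q\ge3$ there are constants $a_q,b_q>0$ such that
\[
\chi_m(G)\le q\ \text{ if }\ 1-p\ge b_qn^{2/q-1},
\qquad
\chi_m(G)>q\ \text{ if }\ 1-p\le a_qn^{2/q-1}.
\]
\end{enumerate}
\end{theorem}

Since $1-1/\pi>0.68$, part (i) shows that almost all graphs have multiset chromatic number $2$. By parts (ii) and (iii), if $1-p=n^{\beta-1+o(1)}$ with $\beta\in(0,1)$ and $2/\beta$ not an integer, then a.a.s.\ $\chi_m(G)=\lceil2/\beta\rceil$. The theorem locates each step of the staircase up to a constant factor in $1-p$. We do not find these constants. In particular, for $1-1/\pi\le p<p_0$ we show only that the value is $2$ or $3$.

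\bigskip

The proof also gives information on the \textbf{additive chromatic number} $\eta(G)$. This is the least $k$ for which some labelling $V\to[k]$ gives adjacent vertices different neighbourhood sums. Czerwi\'nski, Grytczuk and \.Zelazny~\cite{CGZ} conjectured that $\eta(G)\le\chi(G)$, and Koutsoutis and Koutsoutis~\cite{KK} proved that $\eta(G)\le\Delta(G)+1$. In the range of part (i), $\chi(G)$ has order $np/\log(np)$, and $\eta(G)$ turns out to be much smaller.

\begin{corollary}\label{cor:additive}
Under the assumptions of Theorem~\ref{thm:main}(i), a.a.s.
\[
\Omega\left(\frac{\sqrt{np}}{\log(np)}\right)\le\eta(G)\le O\left(\sqrt{np\log n}\right).
\]
\end{corollary}

Let us describe the proof of part (i). A fixed balanced $2$-colouring leaves about $n/(4\pi(1-p))$ edges undistinguished on average. These edges are hard to repair one at a time, because recolouring a vertex changes the signatures of all its neighbours. We use instead a weighted second moment argument, an approach familiar from the work of Achlioptas and Peres~\cite{AP} on random $k$-SAT. Each vertex contributes a factor to the weight of a colouring. As a function of the signature, this factor vanishes at the signatures of earlier neighbours, but on short intervals it has the same first $\log n$ moments as the constant function $1$. Its average under a binomial distribution of large variance is therefore extremely close to $1$. We produce such a distribution by letting two vertices exchange neighbours at random. This removes the factors one by one, and shows that the second moment is asymptotic to the square of the first.

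The exchange of neighbours is the move used in~\cite{Verhelst} and in the Curveball algorithm~\cite{Strona} to sample matrices with given margins. The factors come from a standard duality argument for positive quadrature rules (compare~\cite{MNW}). Our lower bound starts with the spectral argument of~\cite{AA} and adds a first moment estimate, which is needed for constant $p$.

Section~\ref{sec:prelim} lists the results that we quote. Section~\ref{sec:upper} contains the upper bounds and Section~\ref{sec:lower} the lower bounds.

\section{Preliminaries}\label{sec:prelim}

We use two forms of \textbf{Chernoff's bound} (see~\cite[Chapter~2]{JLR}). If $Y$ is binomial with variance $\tau^2$, then
\[
\Prob(|Y-\E Y|\ge t)\le2\exp\left(-\frac{t^2}{2\tau^2+t}\right).
\]
If $Y$ is binomial or hypergeometric, then $\Prob(Y\le\E Y/2)\le\exp(-\E Y/8)$.

The \textbf{de Moivre--Laplace theorem} (see~\cite[Chapter~1]{Bol}) says that if $Y$ is binomial with variance $\tau^2\to\infty$, and $a=\E Y+z\tau$ is an integer, then
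\begin{equation}\label{eq:dml}
\Prob(Y=a)=(1+o(1))\frac{e^{-z^2/2}}{\sqrt{2\pi}\,\tau}
\qquad\text{uniformly for }|z|\le\tau^{1/4}.
\end{equation}
By unimodality it follows that, uniformly in all $a$,
\begin{equation}\label{eq:llt}
\Prob(Y=a)\le\frac{e^{-z^2/2}+o(1)}{\sqrt{2\pi}\,\tau}.
\end{equation}
In particular, every binomial variable has point probabilities $O(1/(1+\tau))$.

\textbf{Markov's polynomial inequality} (see~\cite{BE}) states that a real polynomial $P$ of degree at most $K$ satisfies $\max|P'|\le(2K^2/S)\max|P|$ on any interval of length $S$.

Finally, let $A$ be the adjacency matrix of $\G(n,p)$. Vu's bound on the \textbf{spectral norm}~\cite{Vu} gives $\|A-\E A\|\le(2+o(1))\sqrt d$ a.a.s.\ when $d\gg\log^4n$. Hence a.a.s.
\begin{equation}\label{eq:spectral}
\|A-p\one\one^{T}\|\le3\sqrt d.
\end{equation}

\section{Upper bound}\label{sec:upper}

All our upper bounds come from the following lemma.

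\begin{lemma}\label{lem:upper}
Fix $q\ge2$ and $\eps\in(0,1)$. Suppose that $d\ge\log^{14}n$ and
\begin{equation}\label{eq:hyp}
np\left(\frac q{2\pi d}\right)^{q/2}\le\kappa:=\frac{2(1-\eps)}q.
\end{equation}
Then a.a.s.\ $G\in\G(n,p)$ has a multiset colouring with $q$ colours in which, for every vertex, the number of neighbours of colour $1$ is within $4\sqrt{d\log n}$ of $pn/q$.
\end{lemma}

For $q=2$ the left side of~\eqref{eq:hyp} is $1/(\pi(1-p))$, which gives the upper bound in Theorem~\ref{thm:main}(i). For the other two parts we may therefore assume that $p\ge1/2$. If $q=3$ and $1-p\ge n^{-1/3}$, the left side is at most $\sqrt2\,(3/(2\pi))^{3/2}<1/2$, so~\eqref{eq:hyp} holds with $\eps=1/4$. If $1-p\ge b_qn^{2/q-1}$, then $d\ge b_qn^{2/q}/2$, so~\eqref{eq:hyp} holds when $b_q$ is large.

For the rest of this section we assume the hypotheses of Lemma~\ref{lem:upper}. Implicit constants may depend on $q$ and $\eps$, and all estimates are uniform in the colourings involved. Put
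\[
K=\lceil\log n\rceil,\qquad s=K^2,\qquad S=K^6,\qquad
m=\left\lceil\frac nd\log\log d\right\rceil.
\]

\bigskip

We first construct the factors. A \textbf{line} is a subset of $\Z^q$ of the form $\{a+t(e_1-e_2):t\in\Z\}$, where $e_1,e_2$ are the first two unit vectors. Split each line into \textbf{windows} of $S$ consecutive points, and each window into \textbf{panes} of $s$ consecutive points. A function $h:\Z^q\to[0,4/\eps]$ is \textbf{admissible} if
\begin{itemize}
\item its sum over each pane is at most $(1+20/K)s$, and
\item the sum of $(h(a)-1)P(a_1)$ over the points $a$ of any window is zero, for every polynomial $P$ of degree less than $K$.
\end{itemize}
The constant function $1$ is admissible.

\begin{lemma}\label{lem:quad}
Let $0\le\theta\le1-\eps/2$, and let $B\subseteq\Z^q$ have at most $\theta s$ points in each pane. Then there is an admissible function $h$ that vanishes on $B$ and satisfies $h\le(1+20/K)/(1-\theta)$.
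\end{lemma}

\begin{proof}
We treat each window separately, and identify it with $\{0,\dots,S-1\}$. On a pane $J$, let $h_0$ be $0$ on $B$ and $s/|J\setminus B|$ elsewhere. Then $h_0\le1/(1-\theta)$, and $h_0$ has sum $s$ on every pane.

Let $P$ have degree less than $K$, and let $M$ be the maximum of $|P|$ on $[0,S]$. As $P$ has at most $K$ monotone pieces, its total variation on $[0,S]$ is at most $2KM$. The functions $h_0$ and $1$ are nonnegative and have the same sum on each pane, so
\[
\Big|\sum(1-h_0)P\Big|\le2KsM.
\]
By Markov's polynomial inequality, $|P|\ge M/2$ on a subinterval of length $S/(4K^2)=K^2s/4$. This subinterval contains at least $K^2/5$ panes, so $\sum h_0|P|\ge K^2sM/10$.

Thus the functional $P\mapsto\sum(1-h_0)P$ has norm at most $20/K$ with respect to the weighted $\ell^1$ norm $\sum h_0|P|$. By the Hahn--Banach theorem, it equals $P\mapsto\sum h_0\xi P$ for some function $\xi$ with $|\xi|\le20/K$. Take $h=h_0(1+\xi)$.
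\end{proof}

\begin{lemma}\label{lem:bin}
Let $h$ be admissible, and let $\sigma=a+Y(e_1-e_2)$, where $a\in\Z^q$, $Y\in\Bin(L,1/2)$ and $L=\Omega(d)$. Then $|\E h(\sigma)-1|\le n^{-3}$. Moreover, for every pane $J$,
\[
\E[h(\sigma)\one_{\sigma\in J}]\le(1+O(1/K))\,\Prob(\sigma\in J)+e^{-K^5}.
\]
\end{lemma}

\begin{proof}
Write $g(t)=h(a+t(e_1-e_2))-1$, $b(t)=\Prob(Y=t)$ and $\nabla f(t)=f(t)-f(t-1)$. Let $g_1(t)$ be the sum of $g$ from the start of the window of $t$ up to $t$. Then $g_1$ vanishes at the last point of each window, so $g=\nabla g_1$, and $\|g_1\|_\infty\le S\|g\|_\infty$. Summation by parts shows that, on each window, $g_1$ is orthogonal to the polynomials of degree less than $K-1$. After $K$ such steps we have $g=\nabla^Kg_K$, with $\|g_K\|_\infty\le4S^K/\eps$.

The function $b$ is the convolution of $K$ binomial mass functions $b_i$, each with at least $\lfloor L/K\rfloor$ trials. They satisfy $\|\nabla b_i\|_1=2\max b_i=O(\sqrt{K/d})$. Since $S\sqrt{K/d}=O(K^{-1/2})$,
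\[
\Big|\sum gb\Big|\le\|g_K\|_\infty\|\nabla^Kb\|_1
\le\frac4\eps\Big(O\big(S\sqrt{K/d}\big)\Big)^K\le n^{-3}.
\]

For the second claim, we may assume that $J$ lies on the line through $a$. If $J$ contains a point with $|t-L/2|\le L/K^3$, then $b(t+1)/b(t)=1+O(K^{-3})$ throughout $J$. So $b$ varies on $J$ by a factor $1+O(1/K)$, and the bound on the sum of $h$ over $J$ gives the claim. Otherwise $\Prob(\sigma\in J)\le e^{-K^7}$ by Chernoff's bound, and the claim follows from $h\le4/\eps$.
\end{proof}

\bigskip

Next we define the weight of a colouring. Fix a partition of $V$ into sets $P_1,\dots,P_q$ whose sizes differ by at most one, and put $X=P_1\cup P_2$. Let $\Gamma$ be the set of colourings that give colour $c$ to $P_c$ for $c\ge3$, and split $X$ into $|P_1|$ vertices of colour $1$ and $|P_2|$ vertices of colour $2$. Then $|\Gamma|=2^{|X|-o(n)}$. (When $q=2$, we have $X=V$.) Write
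\[
D(v)=|N(v)\cap X|,\qquad z_v=\frac{D(v)-2pn/q}{\sqrt{2d/q}}.
\]
The line containing $\sigma_x(v)$ is the same for all $x\in\Gamma$, and we call it the line of $v$. Let $H$ be the spanning subgraph of $G$ consisting of the edges whose ends have the same line. Only these edges need to be distinguished. Let $\cD$ record $H$ and the lines of all the vertices. As $\cD$ determines the number of edges of $G$, all graphs with a given value of $\cD$ are equally likely.

Let $\xi$ be uniform on $[0,1]$, and let $\zeta$ be an independent standard normal variable. Then
\[
\E\log\frac1{1-\kappa\xi e^{-\zeta^2/2}}
=\sum_{i\ge1}\frac{\kappa^i}{i(i+1)^{3/2}}
\le\kappa\left(\frac1{2\sqrt2}+\frac1{2\sqrt3}\right)<0.65\kappa.
\]
So we can fix $\delta\in(0,\eps/2]$ such that
\begin{equation}\label{eq:delta}
\E\log\frac1{1-\delta-\kappa\xi e^{-\zeta^2/2}}<0.65\kappa.
\end{equation}
For $v\in V=[n]$ and $x\in\Gamma$, set
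\[
\theta_v=\delta+\kappa\,\frac vn\,e^{-z_v^2/2}\le1-\frac\eps2,
\qquad
B_x(v)=\{\sigma_x(u):u<v,\ uv\in E(H)\}.
\]
Call $v$ \textbf{crowded} for $x$ if some pane contains more than $\theta_vs$ points of $B_x(v)$. If $v$ is crowded or $B_x(v)$ is empty, let $h_{x,v}\equiv1$. Otherwise let $h_{x,v}$ be given by Lemma~\ref{lem:quad}, chosen by a fixed rule from $B_x(v)$ and $\theta_v$. Finally, put
\[
w_x(v)=h_{x,v}(\sigma_x(v)),\qquad W_x=\prod_{v\in V}w_x(v).
\]
If no vertex is crowded and $W_x>0$, then $\sigma_x(v)\notin B_x(v)$ for every $v$, so $x$ is a multiset colouring.

\begin{lemma}\label{lem:typical}
The following event $\cA$, which is determined by $\cD$, holds a.a.s.
\begin{enumerate}
\item[(A1)] $\big|D(v)-p|X|\big|\le d$ for every $v$.
\item[(A2)] Each of $X,P_3,\dots,P_q$ contains at least $nd^{-3/4}$ isolated vertices of $H$.
\item[(A3)] $\sum_v\log(1/(1-\theta_v))\le0.65|X|$.
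\end{enumerate}
\end{lemma}

\begin{proof}
Chernoff's bound gives (A1). The lines of two vertices $u,v$ are independent once we know whether $uv$ is an edge. Hence $(z_u,z_v)$ converges in distribution to a pair of independent standard normal variables, uniformly in $u\ne v$. By Chebyshev's inequality, $n^{-1}\sum_v\log(1/(1-\theta_v))$ converges in probability to the left side of~\eqref{eq:delta}. Since $\kappa n\le|X|$, this gives (A3).

For (A2), let $z_*=\sqrt{(4/3)\log d}$, and let $T$ be the set of vertices $v$ in the given part with $z_*\le z_v\le z_*+1$. By~\eqref{eq:dml}, each value of $D(v)$ in this range has probability $d^{-7/6+o(1)}$. Conditioning on the presence or absence of one edge changes this probability by a factor $1+o(1)$. Thus $\E|T|=nd^{-2/3+o(1)}\to\infty$, and Chebyshev's inequality gives $|T|=(1+o(1))\E|T|$ a.a.s. The expected number of edges of $H$ meeting $T$ is at most
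\[
\E|T|\cdot np\cdot d^{-7/6+o(1)}\cdot d^{-(q-2)/2}\le\E|T|\cdot d^{-1/6+o(1)},
\]
by~\eqref{eq:hyp}. So a.a.s.\ all but $o(|T|)$ vertices of $T$ are isolated in $H$.
\end{proof}

By (A3) and Lemma~\ref{lem:quad},
\begin{equation}\label{eq:maxW}
W_x\le e^{0.66|X|}\qquad\text{for all $x\in\Gamma$, whenever $\cA$ holds.}
\end{equation}

\bigskip

We now consider two colourings $x,y\in\Gamma$. Their \textbf{classes} are the four sets $C_{ab}=x^{-1}(a)\cap y^{-1}(b)$, $a,b\in\{1,2\}$, together with $P_3,\dots,P_q$. Call $x$ and $y$ \textbf{far} if each $C_{ab}$ has at least $\alpha n$ vertices. If they are not far, then $y$ differs in at most $2\alpha n+1$ places from $x$, or from $x$ with colours $1$ and $2$ interchanged. We fix $\alpha\in(0,1/(3q))$ so small that, for every $x$,
\begin{equation}\label{eq:near}
\text{at most $e^{0.01|X|}$ colourings $y\in\Gamma$ are not far from $x$.}
\end{equation}
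In the next three lemmas, $x,y$ is a fixed far pair.

For distinct vertices $v,r$ and a set $F\subseteq V$, let
\[
I=I(v,r,F)=\big\{u\in X\setminus F:\ u\in N(v)\triangle N(r),\ D(u)\notin\{D(v),D(r)\}\big\}.
\]
Note that $v,r\notin I$. Put $\gamma=\alpha/24$. The pair $\{v,r\}$ is \textbf{$F$-good} if each of the six sets $I\cap C_{ab}$, $I\cap N(v)$ and $I\cap N(r)$ has at least $\gamma d$ elements. Otherwise it is \textbf{$F$-bad}. A bad pair stays bad when $F$ is enlarged.

Suppose that $v$ and $r$ lie in the same class. A \textbf{$(v,r,F)$-trade} replaces $N(v)\cap I$ by any subset of $I$ of the same size, and $N(r)\cap I$ by the complement of that subset in $I$. Since $v$ and $r$ have the same colour in $x$ and the same colour in $y$, a trade preserves both signatures of every other vertex. It also preserves the lines of $v$ and $r$. The edges it adds or removes join vertices with different lines, so it preserves $\cD$, and therefore also $I$ and the property of being $F$-good. The $(v,r,F)$-trades thus partition the graphs with a given value of $\cD$ into \textbf{orbits}.

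\begin{lemma}\label{lem:trade}
Let $G$ be uniformly distributed on an orbit of the $(v,r,F)$-trades on which $\cA$ holds and $\{v,r\}$ is $F$-good. Let $h,h'$ be fixed admissible functions, and let $J$ be a pane. Then
\begin{gather}
\big|\E[h(\sigma_x(v))\,h'(\sigma_y(v))]-1\big|\le n^{-2},\label{eq:trade1}\\
\E[h(\sigma_x(v))\one_{\sigma_x(v)\in J}]\le(1+O(1/K))\,\Prob(\sigma_x(v)\in J)+2e^{-K^5}.\label{eq:trade2}
\end{gather}
\end{lemma}

\begin{proof}
By (A1), $|I|\le2n\min\{p,1-p\}+2d\le6d$. So $N(v)\cap I$ is a uniformly random $k$-subset of $I$, where $\gamma/6\le k/|I|\le1-\gamma/6$. Choose $\lceil\gamma d\rceil$ disjoint pairs, each with one vertex in $I\cap C_{11}$ and one in $I\cap C_{21}$. Call such a pair split if it contains exactly one neighbour of $v$.

With probability $1-e^{-\Omega(d)}$, the number $L$ of split pairs is $\Omega(d)$. Indeed, this follows from Chernoff's bound if the elements of $I$ are chosen independently with probability $k/|I|$, and such a choice has size $k$ with probability at least $1/(|I|+1)$.

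Condition on which pairs are split, and on $N(v)$ outside the split pairs. The choices within the split pairs are then independent and fair. So $\sigma_y(v)$ is fixed, while $\sigma_x(v)=a+Y(e_1-e_2)$ with $a$ fixed and $Y\in\Bin(L,1/2)$. Lemma~\ref{lem:bin} gives~\eqref{eq:trade2}, and also
\[
\E\big[(h(\sigma_x(v))-1)\,h'(\sigma_y(v))\big]=O(n^{-3}).
\]
The same argument with $C_{12}$ in place of $C_{21}$ gives $\E h'(\sigma_y(v))=1+O(n^{-3})$. Adding these two estimates proves~\eqref{eq:trade1}.
\end{proof}

The weights can be exponentially large, so it is not enough to know that one bad pair is unlikely. We need an estimate for many bad pairs at once. Let $\cB_j$ be the event that there are $j$ disjoint pairs of vertices, with union $F$, all of which are $F$-bad.

\begin{lemma}\label{lem:bad}
There is a constant $c>0$ such that $\Prob(\cB_j)\le e^{-cdj}$ for $1\le j\le m$.
\end{lemma}

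\begin{proof}
If a pair is $F$-bad, then it can be ordered as $(v,r)$ so that $|I\cap N(v)\cap C|<\gamma d$ for one of the four classes $C=C_{ab}$. Among $j$ bad pairs, some $\ell=\lceil j/4\rceil$ have the same $C$. Fix $F$, $C$, these ordered pairs $(v_i,r_i)$, and candidate values $D_i,D_i'$ for $D(v_i),D(r_i)$. There are $n^{O(j)}$ choices. Since $|F|\le2m=o(n)$, we have $|C\setminus F|\ge\alpha n/2$ and $|X\setminus(C\cup F)|\ge\alpha n$.

For $u\in C\setminus F$, let $N_u$ count the indices $i\le\ell$ such that $u$ is adjacent to $v_i$ but not to $r_i$. Then $N_u\in\Bin(\ell,d/n)$. Let $Y_u$ count those of these indices for which also $D(u)\notin\{D_i,D_i'\}$. It suffices to bound the probability that $\sum_uY_u<\gamma d\ell$.

Condition on $G[C\setminus F]$. The variables $Y_u$ are then independent. Given also the edges from $u$ to $F$, the variable $D(u)$ has point probabilities $O(d^{-1/2})$, because the edges from $u$ to $X\setminus(C\cup F)$ are still random. By Markov's inequality, the conditional probability that $Y_u<N_u/2$ is at most some $\rho=O(d^{-1/2})$. Put $t=\ell d/(3n)\le\log\log d$. Then $\E e^{-N_u/2}\le e^{-t}$, and so
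\[
\E e^{-Y_u}\le\rho+(1-\rho)e^{-t}\le e^{-t}(1+\rho te^t)\le e^{-t/2}.
\]
Consequently,
\[
\Prob\Big(\sum_uY_u<\gamma d\ell\Big)\le\exp\left(\gamma d\ell-\frac{\alpha d\ell}{12}\right)=e^{-\gamma d\ell}.
\]
Since $d\gg\log n$, the union bound finishes the proof.
\end{proof}

Let $\cR$ be the event that each class of $x,y$ contains at least $m+s$ isolated vertices of $H$. Given their number, the isolated vertices in $X$ form a uniformly random subset of $X$. As $m+s=o(nd^{-3/4})$, property (A2) and Chernoff's bound give
\begin{equation}\label{eq:R}
\Prob(\cA\setminus\cR)\le\exp\big(-\Omega(nd^{-3/4})\big).
\end{equation}
The next lemma is the main step of the proof.

\begin{lemma}\label{lem:moments}
For every far pair $x,y$, the following hold.
\begin{enumerate}
\item[(a)] $\E[\one_\cA W_x]\le1+o(1)$ and $\E[\one_\cA W_xW_y]\le1+o(1)$.
\item[(b)] $\E[\one_{\cA\cap\cR}W_x]\ge1-o(1)$.
\item[(c)] Let $U\subseteq V$ with $|U|\le s$, let $J$ be a pane, and let $\psi$ be the indicator of the event that $\sigma_x(u)\in J$ for all $u\in U$. For every event $\cC\subseteq\cA\cap\cR$ determined by $\cD$,
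\[
\E[\one_\cC W_x\psi]\le2(1+O(1/K))^{|U|}\,\E[\one_\cC\psi]+e^{-K^4}.
\]
\end{enumerate}
\end{lemma}

\begin{proof}
Let $f_v=w_x(v)$ for all $v$, or let $f_v=w_x(v)w_y(v)$ for all $v$. In both cases $0\le f_v\le\Lambda:=16/\eps^2$. Write $\Pi_t=f_1\cdots f_t$, with $\Pi_0=1$. Condition on a value of $\cD$ for which $\cA$ holds, and denote the conditional expectation by $\E'$.

In each class we choose $m$ \textbf{spare} vertices. If $\cR$ holds, we take isolated vertices of $H$ (lying outside $U$ when we prove (c)), and put $\lambda=1$. Otherwise we take the $m$ largest vertices of the class, and put $\lambda=\Lambda$. In both cases $f_v\le\lambda$ for spare $v$. The remaining vertices are \textbf{ordinary}. For ordinary $v$, let $r_1(v)<\dots<r_m(v)$ be the spare vertices of its class. The choice guarantees the following.
\begin{equation}\label{eq:inv}
\text{For ordinary $t$, any $(t,r_i(t),F)$-trade preserves $\Pi_{t-1}$, $h_{x,t}$ and $h_{y,t}$.}
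\end{equation}
Indeed, these objects are determined by $\cD$ and by the signatures of the vertices that are smaller than $t$ and not isolated in $H$. The vertex $r_i(t)$ is either isolated or larger than $t$.

\medskip

We first bound the weight carried by bad pairs. Consider a sequence $\bv=(v_1>\dots>v_j)$ of ordinary vertices, where $0\le j\le m$. The pairs $\{v_i,r_i(v_i)\}$ are disjoint. Let $F_i$ be the union of the first $i$ of them, and let $\cB(\bv)$ be the event that the $i$th pair is $F_{i-1}$-bad for every $i\le j$. Given $\cD$, this event depends only on the edges meeting $F_j$. For $j\ge1$ it implies $\cB_j$.

Put $a_t=1+n^{-2}$ for ordinary $t$ and $a_t=\lambda$ for spare $t$. Then $a_1\cdots a_n\le(1+2/n)Q$, where $Q=\lambda^{(q+2)m}$. For $t\le n$ smaller than every term of $\bv$, define
\[
T(\bv,t)=\frac{\E'[\Pi_t\one_{\cB(\bv)}]}{a_1\cdots a_t}.
\]
If $t$ is spare, then $T(\bv,t)\le T(\bv,t-1)$. If $t$ is ordinary and $j<m$, consider the orbits of the $(t,r_{j+1}(t),F_j)$-trades. These trades change no edge meeting $F_j$. So, by~\eqref{eq:inv}, the quantity $\Pi_{t-1}\one_{\cB(\bv)}$ and the functions $h_{x,t},h_{y,t}$ are constant on each orbit. Using~\eqref{eq:trade1} on the good orbits and $f_t\le\Lambda$ on the bad ones, we obtain
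\begin{equation}\label{eq:rec}
T(\bv,t)\le T(\bv,t-1)+\Lambda\,T((\bv,t),t-1).
\end{equation}

Write $\beta_j=\Prob(\cB_j\mid\cD)$. We apply these inequalities repeatedly, stopping when $t=0$ or when the sequence has length $m$. For a sequence of length $j\ge1$ we have $T(\bv,0)\le\beta_j$, and for one of length $m$ we have $T(\bv,t)\le\Lambda^n\beta_m$. There are at most $n^j$ sequences of length $j$. Hence, for every ordinary $v$,
\[
T((v),v-1)\le\cE:=\sum_{j=1}^m(n\Lambda)^j\beta_j+(n\Lambda)^m\Lambda^n\beta_m.
\]
Together with~\eqref{eq:rec} for the empty sequence, this yields, for all ordinary $v$ and all $t$,
\begin{equation}\label{eq:two}
\E'[\Pi_{v-1}\one_{\cB((v))}]\le2Q\cE,
\qquad
\E'\Pi_t\le(1+2/n)\,Q\,(1+n\Lambda\cE).
\end{equation}
Here $\cE$ is a function of $\cD$. Since $\beta_j\le1$, Lemma~\ref{lem:bad} shows that the $L^2$ norm of $\beta_j$ is at most $e^{-cdj/2}$. As $d\gg\log n$ and $dm\gg n$, it follows that
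\begin{equation}\label{eq:err}
\|\cE\|_2\le e^{-\Omega(d)}.
\end{equation}

\medskip

To prove (a), recall that $Q=1$ on $\cR$. By~\eqref{eq:two} and the Cauchy--Schwarz inequality,
\[
\E[\one_\cA\Pi_n]\le(1+2/n)\big(1+n\Lambda\|\cE\|_2\big)
\big(1+\Lambda^{(q+2)m}\,\Prob(\cA\setminus\cR)^{1/2}\big).
\]
This is $1+o(1)$ by~\eqref{eq:R} and~\eqref{eq:err}, because $m=o(nd^{-3/4})$.

For (b) and (c), take $f_v=w_x(v)$ and suppose that $\cR$ holds. Then $Q=1$, and $\Pi_t=\Pi_{t-1}$ for spare $t$. For ordinary $t$ we average over the orbits of the $(t,r_1(t),\emptyset)$-trades. By~\eqref{eq:inv}, \eqref{eq:trade1} and~\eqref{eq:two},
\[
\E'\Pi_t\ge(1-n^{-2})\,\E'\Pi_{t-1}-2\cE.
\]
So $\E'\Pi_n\ge1-1/n-2n\cE$. Since $\cA\cap\cR$ holds a.a.s., (b) follows from~\eqref{eq:err}.

In (c), no vertex of $U$ is spare, so these trades preserve the signatures of the vertices in $U\setminus\{t\}$. For ordinary $t\notin U$, we use~\eqref{eq:trade1} to get
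\[
\E'[\Pi_t\psi]\le(1+n^{-2})\,\E'[\Pi_{t-1}\psi]+2\Lambda\cE.
\]
For $t\in U$, we use~\eqref{eq:trade2} to get
\[
\E'[\Pi_t\psi]\le(1+O(1/K))\,\E'[\Pi_{t-1}\psi]+2e^{-K^5}\E'\Pi_{t-1}+2\Lambda\cE.
\]
Iterate from $t=n$ down to $t=1$. The multiplicative factors have product at most $2(1+O(1/K))^{|U|}\le e^{O(K)}$. By~\eqref{eq:two}, the additive terms contribute at most $e^{O(K)}(e^{-K^5}+\cE)$. Multiplying by $\one_\cC$ and taking expectations proves (c).
\end{proof}

\begin{proof}[Proof of Lemma~\ref{lem:upper}]
Call $x\in\Gamma$ \textbf{tame} if no vertex is crowded for $x$, and the first coordinate of every signature is within $4\sqrt{d\log n}$ of $pn/q$. A tame colouring of positive weight is as required. So it suffices to show that a.a.s.
\[
Z=\frac{\one_\cA}{|\Gamma|}\sum_{x\in\Gamma}W_x\one_{\{x\text{ is tame}\}}
\]
is positive.

We begin with the first moment. Fix $x\in\Gamma$, and define $\cR$ using any $y$ that is far from $x$. We claim that
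\begin{equation}\label{eq:tame}
\E[\one_{\cA\cap\cR}W_x\one_{\{x\text{ is not tame}\}}]=o(1).
\end{equation}
Only the panes meeting $\{0,\dots,n-1\}^q$ matter, and there are at most $n^q$ of them. Fix a vertex $v$ and such a pane $J$. The quantity $z=(a_1+a_2-2pn/q)/\sqrt{2d/q}$ is the same for all $a\in J$. Put $\theta=\delta+\kappa(v/n)e^{-z^2/2}$, and let $Y$ count the vertices $u<v$ with $uv\in E(H)$ and $\sigma_x(u)\in J$. If $J$ makes $v$ crowded, then $z=z_v$ and $Y>\theta s$.

Let $j=\lceil K^{3/2}\rceil$, and consider a set $U$ of $j$ vertices smaller than $v$. They are all adjacent to $v$ with probability $p^j$. Given $G[U\cup\{v\}]$, all coordinates of their signatures are independent. Each coordinate is a variable $\Bin(n/q+O(j),p)$ shifted by at most $j=o(\sqrt d)$. By~\eqref{eq:llt} and the inequality $z_1^2+z_2^2\ge(z_1+z_2)^2/2$, each signature lies in $J$ with probability at most
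\[
s\left(\frac q{2\pi d}\right)^{q/2}\big(e^{-z^2/2}+o(1)\big).
\]
Summing over $U$ and using~\eqref{eq:hyp}, we find that $\E\binom Yj\le((\theta-\delta+o(1))s)^j/j!$.

Now apply Lemma~\ref{lem:moments}(c) to each $U$, taking for $\cC$ the event that $\cA\cap\cR$ holds and $uv\in E(H)$ for all $u\in U$. If $Y>\theta s$, then $\binom Yj\ge(\theta s-j)^j/j!\ge1$. As $j=o(s)$ and $\delta\le\theta\le1$, we conclude that
\[
\E[\one_{\cA\cap\cR}W_x\one_{\{Y>\theta s\}}]\le2(1-\delta+o(1))^j+n^je^{-K^4}=o(n^{-q-1}).
\]
Summing over $v$ and $J$ shows that crowded vertices contribute $o(1)$ to~\eqref{eq:tame}.

For the other condition, apply Lemma~\ref{lem:moments}(c) with $U=\{v\}$ to each pane containing a point $a$ with $|a_1-pn/q|>4\sqrt{d\log n}$. By Chernoff's bound, $\sigma_x(v)$ lies in one of these panes with probability $O(n^{-4})$. Summing over $v$ completes the proof of~\eqref{eq:tame}. With Lemma~\ref{lem:moments}(b), this gives $\E Z\ge1-o(1)$.

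For the second moment, we use Lemma~\ref{lem:moments}(a) for the far pairs, and~\eqref{eq:maxW} and~\eqref{eq:near} for the others. This gives
\[
\E Z^2\le1+o(1)+\frac{e^{0.01|X|}\,e^{0.66|X|}}{|\Gamma|}\,\max_x\E[\one_\cA W_x]=1+o(1),
\]
since $0.67<\log2$. Hence $\Prob(Z>0)\ge(\E Z)^2/\E Z^2\ge1-o(1)$.
\end{proof}

\section{Lower bound}\label{sec:lower}

We show that condition~\eqref{eq:hyp} is best possible up to a constant factor.

\begin{lemma}\label{lem:lower}
For every fixed $q\ge1$ there is a constant $C_q$ with the following property. If $d\ge\log^{14}n$ and $np\ge C_qd^{q/2}$, then a.a.s.\ $\chi_m(\G(n,p))>q$.
\end{lemma}

For $q=1$ the second hypothesis always holds, since $np\ge d\to\infty$. For $q=2$ it reads $1-p\le1/C_2$. For $q\ge3$ it holds when $1-p\le a_qn^{2/q-1}$ and $a_q$ is small. So the lemma completes the proof of Theorem~\ref{thm:main}.

\begin{proof}
Consider a colouring $x:V\to[q]$ with $n_c$ vertices of colour $c$, and put $d_c=n_cp(1-p)$. Let $B_x$ be the set of $a\in\Z^q$ with $|a_c-pn_c|\le6\sqrt{qd_c}$ for every $c$. Then
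\[
|B_x|\le N_x:=\prod_{c=1}^q\big(1+12\sqrt{qd_c}\big)\le\big(13\sqrt{qd}\big)^q.
\]
Fix also a set $V_x$ containing $\lfloor n_c/2\rfloor$ vertices of each colour $c$.

Suppose that~\eqref{eq:spectral} holds. Applying it to the indicator vector of colour $c$ gives
\[
\sum_{v\in V}\big(\sigma_x(v)_c-pn_c\big)^2\le9dn_c=9nd_c.
\]
So at most $n/4$ signatures lie outside $B_x$. If $x$ is a multiset colouring, there are therefore a set $U\subseteq V_x$ of size $k=\lceil n/5\rceil$ and a map $f:U\to B_x$ such that
\begin{enumerate}
\item[(1)] $f$ is a proper colouring of $G[U]$, and
\item[(2)] $\sigma_x(v)=f(v)$ for every $v\in U$.
\end{enumerate}
We bound the expected number of such triples $(x,U,f)$, without conditioning on~\eqref{eq:spectral}.

If $C_q$ is large, then $k\ge2N_x$. By convexity, $f$ then takes equal values on at least $k^2/(4N_x)$ pairs of vertices. So (1) has probability at most $\exp(-pn^2/(100N_x))$.

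Given $G[U]$, all coordinates of the signatures of the vertices in $U$ are independent. At least $n_c/2$ vertices of colour $c$ lie outside $U$, so the $c$th coordinate has point probabilities $O(1/(1+\sqrt{d_c}))$. Hence (2) has conditional probability at most $(M/N_x)^k$, for a constant $M=M(q)\ge1$.

There are $q^n$ choices for $x$, at most $2^n$ for $U$, and at most $N_x^k$ for $f$. The expected number of triples is thus at most
\[
(2qM)^n\exp\left(-\frac{C_q\,n}{100\,(13\sqrt q)^q}\right),
\]
which is $o(1)$ if $C_q$ is large enough.
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:additive}]
Take the $2$-colouring $x$ given by Lemma~\ref{lem:upper}, and let $a=\lfloor8\sqrt{d\log n}\rfloor+1$. Label the vertices of colour $1$ with $a+1$ and the others with $a$. The neighbourhood sum at $v$ is $a\deg(v)+\sigma_x(v)_1$. Any two values of $\sigma_x(\cdot)_1$ differ by less than $a$, so vertices with equal sums have equal signatures. Hence $\eta(G)\le a+1$.

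Conversely, suppose that $f:V\to[k]$ gives adjacent vertices different sums. By~\eqref{eq:spectral}, we have $\|(A-p\one\one^T)f\|_2^2\le9dk^2n$. So at least $n/2$ of the sums lie within $5k\sqrt d$ of $p\sum_vf(v)$, and these sums take at most $11k\sqrt d$ values. The vertices with a given sum form an independent set. The usual first moment bound shows that a.a.s.\ every independent set has at most $3\log(np)/p$ vertices. Therefore $k\ge np/(66\sqrt d\log(np))\ge\sqrt{np}/(66\log(np))$.
\end{proof}

\end{document}
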